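# Random two-connected series-parallel maps: the exact Brownian condition and the heavy-tailed phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amankwah, Björnberg, Stefánsson, Stufler and Turunen proved that weighted two-connected series-parallel maps, rescaled by $n^{-1/2}$, converge to the Brownian tree when the offspring law is critical and has exponential moments. We prove that this convergence holds if and only if the law is critical with finite variance. The same condition is necessary and sufficient for their sub-Gaussian diameter bound. We also find the scaling limits for heavy-tailed laws: a Brownian tree on a larger scale, a stable looptree with half of its loops contracted, a circle, and a Poisson bouquet of circles. All limits hold in the Gromov–Hausdorff–Prokhorov sense.

## 1. Introduction

### The model

Let $\xi$ have law $\mu$ on $\{0,2,3,\dots\}$, with mean $a\in(0,1]$ and variance $\sigma^2\le\infty$. Write $\mu_0=\mu(0)$. Let $T$ be a Galton–Watson tree with offspring law $\mu$, let $\lambda(T)$ be its number of leaves, and put $p_n=\mathbb P(\lambda(T)=n)$. Let $T_n$ be $T$ conditioned on $\lambda(T)=n$. We only consider $n\ge2$ with $p_n>0$.

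Label the root $\varnothing$ by P or S using a fair coin, and alternate the labels between generations, leaves included. Each vertex $u$ defines a network $N_u$ with poles $u^-,u^+$. For a leaf, $N_u$ is a single edge. Otherwise $N_u$ is the parallel (P) or series (S) composition, in order, of the networks of the children of $u$.

Adding a root edge between the poles of $N_\varnothing$ gives the map $M_n$, called $\mathsf{SP}^\mu_n$ in [1]. We equip its vertex set with the graph distance $d$ and the uniform probability measure. For $c>0$, $cM$ denotes the space $M$ with distances multiplied by $c$. For spaces, $\Rightarrow$ denotes convergence in law in the Gromov–Hausdorff–Prokhorov (GHP) topology.

Call $\mu$ *reduced* if either $a=1$, or $a<1$ and $\mu$ has no exponential moment. This is only a normalisation. Given nonnegative weights $(\eta_k)_{k\ge2}$, not all zero and with positive radius of convergence, the law of $T_n$ for $\mu(k)=\eta_kb^{k-1}$, $k\ge 2$, does not depend on $b$. The largest $b$ for which the mean is at most one gives a reduced law.

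### Previous results

Let $\mathcal T_{\mathbf e}$ be the Brownian tree, given by the pseudometric $\mathbf e_s+\mathbf e_t-2\min_{[s,t]}\mathbf e$, where $\mathbf e$ is the normalised Brownian excursion.

The best results I know for this model are Theorems 1.1 and 1.2 of [1]. They assume that $\mu$ is critical and has an exponential moment. They give Gromov–Hausdorff convergence of $n^{-1/2}M_n$ to a multiple of $\mathcal T_{\mathbf e}$, and a sub-Gaussian bound for the diameter. Their proof adapts an argument of Curien, Haas and Kortchemski for dissections [5].

Heavy-tailed limits are known for related models, including looptrees and dissections [6, 14], outerplanar maps [17], and trees with independent decorations [16]. In $M_n$, the lengths around a cycle depend on entire subtrees. Moreover, the parity of its height decides whether a vertex of large degree creates a cycle at all.

### New results

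Let $D_u$ be the distance between the poles inside $N_u$. Let $D^P$ and $D^S$ denote $D_\varnothing$ in the unconditioned tree with root label P and S respectively. Put
$$m=\mathbb E D^P .$$
Lemma 3 shows that $1\le m\le 2-\mu_0$.

When $a=1$, define a random pair $(l,r)$ by
$$\mathbb P\big((l,r)=(i,j)\big)=\mu(i+j+1),\qquad i,j\ge0. \tag{1}$$
Let $L$ and $R$ be sums of $l$ and $r$ independent copies of $D^P$. Let $Q$ be the minimum of $l+r$ independent copies of $D^S$.

On the ladder $\mathbb Z_{\ge0}\times\{-,+\}$, give the two rail edges between consecutive levels lengths distributed as $(L,R)$, and give each rung a length distributed as $Q$. Take all these pairs and rungs independent. Let $\Lambda_j$ be the distance between level $0$ and level $j$. When $\sigma^2<\infty$, we show that $\gamma=\lim\Lambda_j/j$ is a finite constant satisfying
$$\gamma\ge\tfrac18,\qquad 0\le\gamma-\mathbb E\Lambda_j/j\le 2/j. \tag{2}$$

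**Theorem A (the exact Brownian condition).** For reduced $\mu$, the following are equivalent.

- (a) $a=1$ and $\sigma^2<\infty$.
- (b) $n^{-1/2}M_n\Rightarrow c_*\mathcal T_{\mathbf e}$ for some $c_*\in(0,\infty)$.
- (c) There are $C,c>0$ such that $\mathbb P(\operatorname{diam}M_n>x)\le Ce^{-cx^2/n}$ for all $n$ and all $x>0$.
- (d) The sequence $n^{-1/2}\operatorname{diam}M_n$ is tight.

When these hold, $c_*=\gamma/(\sigma\sqrt{\mu_0})$.

For $\alpha\in(1,2]$, say that $(H_\alpha)$ holds if $a=1$ and $\mu$ is in the domain of attraction of an $\alpha$-stable law. For independent copies $\xi_i$ of $\xi$, choose $B_n$ so that $B_n^{-1}\sum_{i\le n/\mu_0}(\xi_i-1)$ converges to the law with Laplace transform $\exp(s^\alpha)$. Then $B_n=n^{1/\alpha+o(1)}$. For finite variance we take $B_n=\sigma\sqrt{n/(2\mu_0)}$. Let $X$ be the normalised excursion of the corresponding Lévy process, so that $X=\sqrt2\,\mathbf e$ when $\alpha=2$.

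For $\alpha<2$, let $\Delta_1>\Delta_2>\cdots$ be the jumps of $X$, occurring at times $t_1,t_2,\dots$. Put $\|x\|_c=\operatorname{dist}(x,c\mathbb Z)$ and
$$\varphi_j(t)=\mathbf 1_{t\ge t_j}\Big(\inf_{[t_j,t]}X-X(t_j-)\Big)^+,\qquad d^\chi(s,t)=\sum_j\chi_j\,\|\varphi_j(s)-\varphi_j(t)\|_{\Delta_j}.$$
If all $\chi_j=1$, this is the continuous pseudometric defining the stable looptree [6]. We instead take the $\chi_j$ to be independent Bernoulli$(1/2)$ variables, independent of $X$. The resulting pseudometric is smaller, hence also continuous. Let $\mathcal L^{1/2}_\alpha$ be the compact quotient of $[0,1]$, with the image of Lebesgue measure.

**Theorem B (critical laws with infinite variance).** Assume $(H_\alpha)$ and $\sigma^2=\infty$.

- (i) If $\alpha=2$, then $B_n^{-1}M_n\Rightarrow\frac{m\sqrt2}{4}\,\mathcal T_{\mathbf e}$.
- (ii) If $1<\alpha<2$, then $B_n^{-1}M_n\Rightarrow m\,\mathcal L^{1/2}_\alpha$.

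**Theorem C (subcritical laws).** Assume that $a<1$ and that $\mu(k)$ is regularly varying with index $-1-\beta$, where $\beta>1$. Choose $b_n$ with $n\mathbb P(\xi>b_n)\to1$. Let $v^*$ be the first vertex of maximal outdegree in $T_n$. It has each label with probability $1/2$.

- (i) Given that $v^*$ has label S, $n^{-1}M_n$ converges to a circle of circumference $m(1-a)/\mu_0$, with its uniform measure.
- (ii) Given that $v^*$ has label P, $b_n^{-1}M_n$ converges to a bouquet of circles of circumferences $mx_1,mx_2,\dots$, glued at one point that carries all the mass. Here $(x_i)$ is a Poisson process whose mean number of points above $x$ is $x^{-\beta}/(\mu_0(1+a))$.

Both convergences are in law for the GHP topology.

For tail index one, and for irregular heavy tails, we prove only the non-tightness contained in Theorem A.

**Conventions.** The constants $c,C>0$ may change from line to line. "Whp" means with probability tending to one. Error terms $o_P(\cdot)$ are uniform over all vertices and indices involved.

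## 2. Deterministic geometry

Write $u\preceq v$ if $u$ is an ancestor of $v$, allowing $u=v$. For $w\ne\varnothing$, let $l_w$ and $r_w$ count the siblings to the left and right of $w$. Call $w$ an *S-step* or a *P-step* according to the label of its parent. The symbols $\sum_v^S$ and $\sum_v^P$ denote sums over the S-steps and P-steps $w\preceq v$. Set
$$W(v)=\sum_{\varnothing\ne w\preceq v}r_w,\qquad J(v)=\sum_{\varnothing\ne w\preceq v}(l_w+r_w),\qquad F(v)=\sum\nolimits_v^S\min(l_w,r_w).$$
The $J(v)$ siblings counted here are the *side vertices* of $v$. The height of $v$ is at most $J(v)$. The *shape* $s(v)$ consists of the root label and the sequence of pairs $(l_w,r_w)$ along the ancestral line. Thus $W,J,F$ are functions of the shape.

For an S-step $w$, let $L_w$ and $R_w$ be the sums of $D_z$ over its left and right siblings $z$. For a P-step $w$, let $Q_w$ be the minimum of $D_z$ over its siblings. Finally put
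$$\Pi_u=\{u^-,u^+\},\qquad\rho(u,v)=d(\Pi_u,\Pi_v),\qquad h(v)=\rho(\varnothing,v),\qquad G(v)=\sum\nolimits_v^SR_w .$$

**Lemma 1.** Suppose that $y\ge1$ and that $D_u\le y$ for every P-labelled vertex $u$.

(i) For each shape $s$ there is a function $f_s$, nondecreasing and 1-Lipschitz in each coordinate, such that
$$h(v)=f_{s(v)}\big((D_z)_z\big)=f_{s(v)}\big((D_z\wedge y)_z\big),$$
where $z$ ranges over the side vertices. Moreover $h\le G$, and
$$0\le h(v)-\sum\nolimits_v^S\min(L_w,R_w)\le\sum\nolimits_v^PQ_w. \tag{3}$$

(ii) If $u\preceq v$, then $d(u^-,v^-)=h(v)-h(u)+O(y)$ and
$$0\le h(v)-h(u)\le y+G(v)-G(u). \tag{4}$$

(iii) Suppose $u,v$ are incomparable, with last common ancestor $b$. Let $u'\preceq u$ and $v'\preceq v$ be children of $b$, with $u'$ to the left of $v'$. Then
$$d(u^-,v^-)=h(u)-h(u')+h(v)-h(v')+\mathbf 1_{b\text{ has label S}}\min(R_{u'}-R_{v'},\,L_{u'}+R_{v'})+O(y).$$

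The implied constants are absolute.

*Proof.* We have $d(u^-,u^+)\le y$ for every $u$. Indeed, a non-root S-labelled vertex has the same poles as its P-labelled parent, and the poles of the root are adjacent.

(i) Each network meets the rest of the map only at its poles. A shortest path from $\Pi_\varnothing$ to $\Pi_v$ uses neither the root edge nor an edge of $N_v$. So we may compute $h(v)$ after replacing each side network $N_z$ by one edge of length $D_z$.

The result is a ladder. Each S-step contributes two rails of lengths $L_w,R_w$, possibly zero, and each P-step contributes a rung of length $Q_w$. Let $f_s$ be the distance between the two ends of this ladder. It is monotone and 1-Lipschitz in each $D_z$.

Following the $R$-rails gives $h\le G$. Every crossing uses at least one rail of each pair, and one can always take the shorter rail by using the rungs. This gives (3).

Truncation at $y$ leaves the rails unchanged, because their side vertices have label P. A rung shortened to $y$ is still at least as long as the distance in the map between its endpoints. Hence truncation cannot reduce the ladder distance below $h(v)$.

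(ii) Suppose $w\preceq v$ and $u$ is not a strict descendant of $w$. Every path from $\Pi_u$ to $\Pi_v$ meets $\Pi_w$, so
$$0\le\rho(u,v)-\rho(u,w)-\rho(w,v)\le y. \tag{5}$$
Applied to the triple $\varnothing\preceq u\preceq v$, this gives the distance formula and the lower bound in (4). For the upper bound, follow the rails from $u^+$ to $v^+$.

(iii) Applying (5) twice gives $\rho(u,v)=\rho(u,u')+\rho(u',v')+\rho(v',v)+O(y)$. If $b$ has label P, then $\rho(u',v')=0$.

If $b$ has label S, there are two routes from $\Pi_{u'}$ to $\Pi_{v'}$. The route through the intermediate siblings has length $R_{u'}-R_{v'}-D_{v'}$, where $D_{v'}\le y$. The route through $b^-$ and $b^+$ has length at least $L_{u'}+R_{v'}$, and $\rho(u',v')\le L_{u'}+y+R_{v'}$. The formula follows. ∎

## 3. Estimates for the random tree

### Coding by walks

List the vertices in depth-first order as $u_0,\dots,u_{\zeta-1}$, and write $k_u$ for the outdegree of $u$. Then $W_i:=W(u_i)=\sum_{j<i}(k_{u_j}-1)$ is the Łukasiewicz path. The outdegrees of $T$ are an i.i.d. sequence $\xi_0,\xi_1,\dots$, stopped when this walk reaches $-1$.

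As in [15], cut the sequence into blocks, each ending at a zero. Let $Y_j$ be the sum of the $\xi_i-1$ over block $j$, and put $Z_j=Y_1+\dots+Y_j$. The $Y_j\ge-1$ are i.i.d. with mean $(a-1)/\mu_0$. They have finite variance, or an exponential moment, exactly when $\xi$ does.

The total number of leaves in $j$ independent copies of $T$ is the hitting time $H_j$ of $-j$ by $Z$. The cycle lemma gives
$$\mathbb P(H_j=n)=\tfrac jn\,\mathbb P(Z_n=-j). \tag{6}$$

Given $H_1=n$, the process $1+Z$ is also the breadth-first queue of a Galton–Watson tree $\widetilde T_n$ with offspring variable $Y_1+1$, conditioned on having $n$ vertices. The value of $W$ at the $j$th leaf is $1+Z_j$, and $W$ is maximal at a leaf. Therefore
$$\operatorname{width}(\widetilde T_n)\le\max_{T_n}W\le2\operatorname{width}(\widetilde T_n). \tag{7}$$

Under $(H_\alpha)$, the $n$th block ends at time $n/\mu_0+o_P(n)$, so $Z_n/B_n$ has the stable limit used to define $B_n$. The lattice local limit theorem and (6) give
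$$p_n\asymp\frac1{nB_n},\qquad\mathbb P(H_j=n)\le Cjp_n. \tag{8}$$
Call a sequence of events *negligible* if its probabilities decay faster than every power of $n$. By (8), negligible events remain negligible after conditioning on $n$ leaves.

We also use the conditioned invariance principle [8]: given $H_1=n$, the process $Z_{\lfloor nt\rfloor}/B_n$ converges in law to $X$ in the Skorokhod $J_1$ topology. It follows from the local limit theorem and the Vervaat transform, for any lattice span.

Put $u(t)=u_{\lfloor\zeta t\rfloor\wedge(\zeta-1)}$ and $X_n(t)=W(u(t))/B_n$. Part (ii) of the next lemma is essentially due to Kortchemski [11]. We include a derivation that allows periodic laws.

**Lemma 2.** Assume $(H_\alpha)$.

(i) Among the first $i$ vertices of $T_n$, there are $\mu_0i+o_P(n)$ leaves, and $\mu_0i/2+o_P(n)$ S-steps that are not first children.

(ii) $X_n\to X$ in law for $J_1$, and $\max J=O_P(B_n)$.

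(iii) Suppose $B_n^{-1}d(u(s)^-,u(t)^-)$ converges in law, for the uniform norm on $[0,1]^2$, to a continuous pseudometric. Then $B_n^{-1}M_n$ converges in the GHP sense to the quotient space with the image of Lebesgue measure.

*Proof.* (i) Let $n_P(i)$ and $n_S(i)$ count the two labels among the first $i$ vertices. The label of $u_j$ is determined by the coin and by $\xi_0,\dots,\xi_{j-1}$. For bounded $g$ and either label $x$, Azuma's inequality therefore shows that, outside a negligible event,
$$\Big|\sum_{j<i:\ u_j\text{ has label }x}g(\xi_j)-n_x(i)\,\mathbb Eg(\xi)\Big|\le n^{2/3}\qquad\text{for all }i\le\zeta\wedge2n.$$
Note that $\zeta<2n$ in $T_n$.

The P-labelled vertices among the first $i$ have at most $n_S(i)+W_i+1$ children in total, and $\max W=O_P(B_n)=o_P(n)$. Taking $g(k)=k\wedge K$ and letting $K\to\infty$ gives $n_P(i)\le n_S(i)+o_P(n)$. By symmetry, both counts are $i/2+o_P(n)$.

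Taking $g=\mathbf 1_{\{0\}}$ now gives the leaf count. It also gives $(1-\mu_0)i/2+o_P(n)$ internal S-labelled vertices. Subtracting their first children from $n_P(i)$ gives the second count.

(ii) Call a block bad if its entries, other than one largest entry, sum to more than $\varepsilon B_n$. It is negligible that a block has more than $\log^2n$ entries, and $\mathbb P(\xi>\varepsilon B_n/\log^2n)\le n^{-1+o(1)}$. Hence a block is bad with probability at most $n^{-2+o(1)}$.

By the cycle lemma, the probability that one of the first $n$ blocks is bad is the same given $H_1=n$ as given $Z_n=-1$. It is therefore at most $CB_nn^{-1+o(1)}$, which tends to zero.

When no block is bad, match the largest step of $W$ in block $j$ with step $j$ of $Z$. By (i), this time change tends to the identity after rescaling. The matched paths differ by at most $\varepsilon B_n+1$. This proves the convergence. Finally, $J$ is the sum of $W$ and its analogue in the mirror image of $T_n$, which has the same law as $T_n$.

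(iii) The map $w\mapsto w^-$ is a bijection from the S-steps that are not first children onto $V(M_n)\setminus\Pi_\varnothing$. By (i), their rescaled indices are asymptotically uniform on $[0,1]$.

Relate $u(s)^-$ to the class of $t$ whenever $|s-t|\le\varepsilon_n$, where $\varepsilon_n\to0$ slowly, and relate $\varnothing^+$ to the class of $0$. On a Skorokhod representation, this correspondence has vanishing distortion. It also carries mass $1-o(1)$ for a coupling of the two measures. This implies GHP convergence. ∎

### Pole distances

A parallel composition takes the minimum of at least two independent lengths. This doubles the tail exponent, which is what allows us to dispense with exponential moments.

**Lemma 3.** For every $\mu$ with $a\le1$, we have $m\le2-\mu_0$ and $\mathbb ED^S\le2$. Under $(H_\alpha)$ there is $\eta\in(0,1)$ such that, with $y_n=B_n^{1-\eta}$, the event
$$\mathcal G_n=\{D_u\le y_n\text{ for every P-labelled }u\in T_n\}$$
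has probability at least $1-Cn^{-c}$.

*Proof.* *Prune* a tree with P-labelled root by keeping only the first child of each internal P-labelled vertex. The remaining leaves correspond to the edges of a path between the poles. Its length $\widetilde D$ is at most the number of P-labelled vertices in the pruned tree. These vertices form a branching process of mean $(1-\mu_0)a<1$, so $\mathbb E\widetilde D<\infty$. The identity
$$\mathbb E\widetilde D=\mu_0+(1-\mu_0)(\mu_0+a\,\mathbb E\widetilde D)$$
then gives $m\le\mathbb E\widetilde D\le2-\mu_0$. Also $\mathbb ED^S=\mu_0+am\le2$.

Since $\mu(1)=0$,
$$\mathbb P(D^P>x)\le\mathbb P(D^S>x)^2\qquad(x\ge1). \tag{9}$$
The right side is at most $4/x^2$, so $D^P$ has all moments of order less than 2. For $1<p<\alpha$, convexity gives $\mathbb E(D^S)^p\le\mu_0+\mathbb E\xi^p\,\mathbb E(D^P)^p<\infty$. Using (9) again, we get $\mathbb P(D^P>x)\le Cx^{-2p}$.

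Fix a tree $t$ and put $j=n-\lambda(t)+1$. Replacing a fringe subtree by a marked leaf shows that the expected number of fringe copies of $t$ in $T_n$ is $\mathbb P(T=t)\,jp_j/(\mu_0p_n)$. By (6), $jp_j\le1$. Hence
$$\mathbb P(\mathcal G_n^c)\le\frac{\mathbb P(D^P>y_n)}{\mu_0p_n}\le B_n^{\alpha+1-2p(1-\eta)+o(1)}.$$
Since $2\alpha>\alpha+1$, the exponent is negative for $p$ close to $\alpha$ and $\eta$ small. ∎

### Averaging over the side subtrees

Assume $(H_\alpha)$ and fix the root label. Let $s_\ell$ be a shape made of $\ell$ independent steps of law (1). For a shape $s$ of length $\ell$, the tree $T$ contains a vertex of shape $s$ with probability $\prod\mu(l_i+r_i+1)=\mathbb P(s_\ell=s)$. This vertex is then unique, and the subtrees rooted at it and at its side vertices are independent copies of $T$. Write $\mathbb P_s$ for this conditional law.

The height of $T_n$ is less than $n$. So for any property $E$ of a vertex,
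$$\mathbb P(\text{some }v\in T_n\text{ has }E)\le\frac n{p_n}\sup_s\mathbb P_s(E). \tag{10}$$
For any set $\mathcal A$ of shapes, (8) with $j=J(s)+1$ gives
$$\mathbb E\,\#\{v\in T_n:s(v)\in\mathcal A\}\le C\sum_\ell\mathbb E\big[J(s_\ell)+1;\ s_\ell\in\mathcal A\big]. \tag{11}$$
We also use a Chernoff bound. If independent variables $U_i\in[0,y]$ have total mean at most $M$, then
$$\mathbb P\Big(\sum U_i\ge2M+t\Big)\le e^{-t/y}. \tag{12}$$
This follows from $\mathbb Ee^{U_i/y}\le\exp(2\mathbb EU_i/y)$.

Put $\bar h(s)=\mathbb E_s[f_s((D_z)_z)]$, a deterministic function of the shape.

**Lemma 4.** Under $(H_\alpha)$, uniformly over vertices $v$ and S-steps $w$ of $T_n$,
$$h(v)=\bar h(s(v))+o_P(B_n),\qquad G(v)=m\sum\nolimits_v^Sr_w+o_P(B_n),$$
$$L_w=ml_w+o_P(B_n),\qquad R_w=mr_w+o_P(B_n).$$

*Proof.* Each quantity has the form $g_s((D_z)_z)$, with $g_s$ 1-Lipschitz in each coordinate. Its claimed approximation is its $\mathbb P_s$-mean. On $\mathcal G_n$, it equals $g_s((D_z\wedge y_n)_z)$, by Lemma 1.

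Fix $A,\varepsilon>0$, and choose $K$ so that $\mathbb E(D-K)^+\le\varepsilon/A$ for both $D=D^P$ and $D=D^S$. For large $n$ and any shape with $J(s)\le AB_n$, we have three estimates.

- By (12), $\sum_z(D_z\wedge y_n-D_z\wedge K)\le3\varepsilon B_n$, except with probability $\exp(-\varepsilon B_n^\eta)$.
- By McDiarmid's inequality, $g_s((D_z\wedge K)_z)$ is within $\varepsilon B_n$ of its mean, except with probability $2\exp(-2\varepsilon^2B_n/(AK^2))$.
- Truncation at $K$ changes the mean by at most $\varepsilon B_n$.

By (10), whp the total error is at most $5\varepsilon B_n$ at every vertex with $J\le AB_n$. Since $\max J=O_P(B_n)$, the lemma follows. ∎

The $L^1$ law of large numbers gives $\mathbb E_s|L_w-ml_w|\le\varepsilon l_w+C_\varepsilon$, and likewise for $R_w$. Also $\mathbb E_sQ_w\le2$. By (3), every shape of length $\ell$ therefore satisfies
$$|\bar h(s)-mF(s)|\le\varepsilon J(s)+C_\varepsilon\ell. \tag{13}$$

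## 4. The Brownian limits

We prove (a)⇒(b) in Theorem A together with Theorem B(i). Assume $(H_2)$.

**The ladder constant.** Suppose $\sigma^2<\infty$, and let $\Lambda_{i,j}$ be the distance between levels $i$ and $j$. For $i<j<k$,
$$\Lambda_{i,j}+\Lambda_{j,k}\le\Lambda_{i,k}\le\Lambda_{i,j}+Q_j+\Lambda_{j,k},$$
where $Q_j$ is the rung at level $j$. Moreover $\mathbb E\Lambda_j\le j\,\mathbb ER=jm\sigma^2/2$. Kingman's theorem gives $\Lambda_j/j\to\gamma=\sup_j\mathbb E\Lambda_j/j$, almost surely and in $L^1$. The upper inequality and $\mathbb EQ\le2$ give the second part of (2).

With probability at least $1/4$, the first pair of rails has $l\ge1$ and the second has $r\ge1$. Rungs have length at least one, so on this event $\Lambda_2\ge1$. Hence $\gamma\ge1/8$.

Set $\kappa=\gamma/\sigma^2$ if $\sigma^2<\infty$, and $\kappa=m/4$ otherwise.

**Proposition 5.** $\max_v|h(v)-\kappa W(v)|=o_P(B_n)$.

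*Proof.* We first treat a typical vertex and then use tightness, a strategy used for looptrees in [14].

*Step 1: one ancestral line.* We claim that for fixed $t>0$ and $\ell=\lfloor tn/B_n\rfloor$,
$$W(s_\ell)/B_n\to t\mu_0,\qquad\bar h(s_\ell)/B_n\to\kappa t\mu_0\qquad\text{in probability.} \tag{14}$$

If $\sigma^2<\infty$, then $W(s_\ell)/\ell\to\sigma^2/2$. The ladder associated with $s_\ell$ is the ladder defining $\gamma$, with $\ell/2+O(1)$ levels. Taking conditional expectations in the $L^1$ convergence gives $\bar h(s_\ell)/\ell\to\gamma/2$. Since $B_n^2=\sigma^2n/(2\mu_0)$, (14) follows.

If $\sigma^2=\infty$, put $V(x)=\mathbb E[\xi^2;\xi\le x]$. By the characterisation of the Gaussian domain of attraction [9, VIII.9 and XVII.5], $V$ is slowly varying and
$$nV(B_n)\sim2\mu_0B_n^2,\qquad\mathbb E[\xi;\xi>x]=o(V(x)/x),\qquad\mathbb E[\xi^3;\xi\le x]=o(xV(x)).$$
In particular $\ell=o(B_n)$.

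The variable $k=l+r+1$ has the size-biased law of $\xi$. By the second relation, whp no step of $s_\ell$ has $k>B_n$. By the third, after discarding such steps the sums $W,J,F$ have variance $o(B_n^2)$. Given $k$, the mean of $r$ is $(k-1)/2$ and the mean of $\min(l,r)$ is $k/4+O(1)$. Only every second step contributes to $F$. Thus
$$B_n^{-1}(W,J,F)(s_\ell)\to t\mu_0\,(1,2,\tfrac14)$$
in probability, and (13) gives (14).

*Step 2: most vertices.* Let $\mathcal A$ be the set of shapes with $J\le AB_n$ and $|\bar h-\kappa W|>\varepsilon B_n$. By (14), $\mathbb P(s_{\lfloor tn/B_n\rfloor}\in\mathcal A)\to0$ for each $t>0$.

Take $\ell_0=\lfloor2An/(\mu_0B_n)\rfloor$. Since $J\ge W$, (14) gives $\mathbb P(J(s_{\ell_0})\le AB_n)\le1/2$ for large $n$. The increments of $J$ are independent and nonnegative, so $\mathbb P(s_\ell\in\mathcal A)\le2^{-\lfloor\ell/\ell_0\rfloor}$. Dominated convergence yields
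$$\sum_\ell\mathbb P(s_\ell\in\mathcal A)=o(n/B_n).$$
By (11), the expected number of vertices with shape in $\mathcal A$ is $o(n)$. Since $A$ is arbitrary, Lemmas 2 and 4 show that all but $o_P(n)$ vertices satisfy $|h-\kappa W|\le2\varepsilon B_n$.

*Step 3: all vertices.* The limit $X$ is continuous, so the maximal outdegree is $o_P(B_n)$. If $b$ is the last common ancestor of $u_i$ and $u_j$, then
$$0\le\min_{[i,j]}W-W(b)\le k_b=o_P(B_n). \tag{15}$$
By (4) and Lemma 4, it follows that
$$|h(u_i)-h(u_j)|\le m\Big(W_i+W_j-2\min_{[i,j]}W\Big)+o_P(B_n).$$
Every index is within $o_P(n)$ of an index satisfying the bound in Step 2. Over such distances $W$ oscillates by $o_P(B_n)$, and hence so does $h$. ∎

The maximal outdegree is $o_P(B_n)$, so Lemma 4 gives $\max_wR_w=o_P(B_n)$. Lemma 1(ii) and (iii) then give
$$d(u_i^-,u_j^-)=h(u_i)+h(u_j)-2h(b)+o_P(B_n).$$
By Proposition 5 and (15), this equals
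$$\kappa\Big(W_i+W_j-2\min_{[i,j]}W\Big)+o_P(B_n).$$
Lemma 2 yields $B_n^{-1}M_n\Rightarrow\kappa\sqrt2\,\mathcal T_{\mathbf e}$. Substituting the values of $\kappa$ and $B_n$ gives both stated constants. ∎

## 5. The stable limit

Assume $(H_\alpha)$ with $\alpha<2$. We use two known almost sure properties of $X$.

- **(X1)** $X(t)=\sum_j\varphi_j(t)$ for every $t\in[0,1]$. This is the excursion form of [6, Corollary 3.4].
- **(X2)** If $t$ is a jump time and $s<t$, then $\inf_{[s,t)}X<X(t-)$. See [12, Section 2].

### Reduction to loops

For an internal vertex $w$, put $\varphi_w(v)=r_{w'}$ if $w$ has a child $w'\preceq v$, and $\varphi_w(v)=0$ otherwise. Then
$$\sum_w\varphi_w=W,\qquad\varphi_{u_i}(u_j)=\mathbf 1_{j>i}\Big(\min_{i<k\le j}W_k-W_i\Big)^+. \tag{16}$$
Define
$$\delta(u,v)=\sum_{w\text{ internal with label S}}\|\varphi_w(u)-\varphi_w(v)\|_{k_w-1}.$$

**Lemma 6.** Uniformly in $u,v$, we have $d(u^-,v^-)=m\,\delta(u,v)+o_P(B_n)$.

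*Proof.* The increments of $J(s_\ell)$ are nonnegative with infinite mean. Hence $\mathbb P(J(s_\ell)\le A\ell/\varepsilon)$ decays exponentially in $\ell$. By (11), whp no vertex has both height at least $\varepsilon B_n$ and $J\le AB_n$. So the height of $T_n$ is $o_P(B_n)$. Lemma 4 and (13) now give $h=mF+o_P(B_n)$.

If $u\preceq v$, then $\delta(u,v)=F(v)-F(u)$. In the situation of Lemma 1(iii),
$$\delta(u,v)=F(u)-F(u')+F(v)-F(v')+\mathbf 1_{b\text{ has label S}}\min(r_{u'}-r_{v'},\,l_{u'}+r_{v'}).$$
Compare these formulas with Lemma 1, using Lemma 4 for the last term. ∎

### The labels of the large vertices

Let $w_1,w_2,\dots$ be the vertices in decreasing order of outdegree, with ties broken in depth-first order.

**Lemma 7.** For each $K$, the pair $\big(X_n,(\mathbf 1_{w_j\text{ has label S}})_{j\le K}\big)$ converges in law to $\big(X,(\chi_j)_{j\le K}\big)$.

*Proof.* Fix the root label. We construct a measure-preserving modification of $T_n$ that randomises the parities of the heights of $w_1,\dots,w_K$ and barely changes $X_n$.

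*Links and core.* Fix $k_*\ge2$ with $\mu(k_*)>0$. A *link* is a vertex with $k_*$ children, of which the first is internal and the others are leaves. All other internal vertices are *core* vertices. For a core vertex $z$, let $g(z)\ge0$ be the number of consecutive links directly above it.

Suppressing all links, together with their leaves, gives a tree $T^\circ$ without links. The original tree corresponds bijectively to the pair $(T^\circ,g)$. Its weight and its number of leaves depend only on $T^\circ$ and $\sum g$. Thus, given $T^\circ$, the values of $g$ are exchangeable.

Outside a negligible event, the following two properties hold.

1. $\max g\le\log^2n$. Indeed, a chain of links gives a run of entries equal to $k_*$ in the outdegree sequence.
2. At least $cn$ core vertices have $g=0$, and at least $cn$ have $g=1$.

To see the second property, note that any fixed tree of positive weight occurs at least $cn$ times as a fringe subtree. This follows from a binomial estimate on disjoint windows among the first $n$ outdegrees. Now take a star with $k_*$ leaves. Replace its last leaf either by another such star, or by a link above such a star. The two resulting trees contain a core vertex with $g=0$ and $g=1$ respectively.

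*Separate ancestors.* Let $z_1,\dots,z_K$ be the $K$ core vertices of largest outdegree, listed in depth-first order. Whp they are $w_1,\dots,w_K$ in some order. Fix an integer $q$. We claim that whp each $z_j$ has at least $q$ core ancestors that come after $z_{j-1}$ in depth-first order. For $j=1$ there is no order constraint.

Use a Skorokhod representation for $X_n\to X$. Let $t'<t$ be the jump times corresponding to $z_{j-1}$ and $z_j$, with $t'=0$ if $j=1$. By (X2), we can choose $q$ continuity points $s\in(t',t)$ of $X$ at which the values $\inf_{[s,t)}X$ are distinct.

For each such $s$, take an index that minimises $W$ between $s\zeta$ and the index of $z_j$. It belongs to an ancestor of $z_j$. For large $n$, the $q$ resulting values of $W$ differ by amounts of order $B_n$. If one of these ancestors is a link, move down to the core vertex ending its chain. This changes $W$ by only $O(\log^2n)$, so we obtain $q$ distinct core ancestors. The claim follows.

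*The modification.* Let $A_j$ consist of the $q$ nearest core ancestors of $z_j$, and put $A=\bigcup_j A_j$. These sets, and the event in the claim, depend only on $T^\circ$.

On that event, choose a uniform injection $\iota$ from $A$ into the remaining core vertices, and exchange $g(z)$ with $g(\iota(z))$ for each $z\in A$. Do nothing if the event fails or there are too few core vertices. By exchangeability, the resulting tree $T_n'$ has the law of $T_n$.

Whp the two outdegree sequences differ by $O(\log^2n)$ insertions and deletions of bounded entries. So the $J_1$ distance between their rescaled paths tends to zero in probability.

Now condition on a tree $T_n$ that has the properties above and height $o(n)$. With probability $1-o(1)$, no $\iota(z)$ is an ancestor of any $z_j$. The values $g(\iota(z))$ are within $o(1)$ in total variation of an i.i.d. family in which each parity has probability at least $c$.

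The new height of $z_j$ is the sum of the $q$ new values on $A_j$, plus a function of the new values on $A_1,\dots,A_{j-1}$. Reveal these sets in order. The vector of parities is then within $K(1-2c)^q+o(1)$ of the uniform law in total variation, conditionally on $T_n$. Letting $n\to\infty$ and then $q\to\infty$ proves the lemma. ∎

### Proof of Theorem B(ii)

By Lemma 7 and Skorokhod representation, we may assume that almost surely the label indicators converge to $(\chi_j)$ and $X_n\circ\tau_n\to X$ uniformly, for time changes $\tau_n$ tending to the identity. By (16), for each $j$,
$$(k_{w_j}-1)/B_n\to\Delta_j,\qquad B_n^{-1}\varphi_{w_j}(u(\tau_n(\cdot)))\to\varphi_j\quad\text{uniformly}.$$
After this time change, the contribution of $w_1,\dots,w_K$ to $\delta/B_n$ therefore converges uniformly to the first $K$ terms of $d^\chi$. The remaining contribution is at most
$$\frac2{B_n}\max_v\Big(W(v)-\sum_{j\le K}\varphi_{w_j}(v)\Big)\ \longrightarrow\ 2\sup_t\Big(X(t)-\sum_{j\le K}\varphi_j(t)\Big).$$

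The functions $X-\sum_{j\le K}\varphi_j$ are càdlàg with nonnegative jumps, hence upper semicontinuous. By (X1) they decrease pointwise to zero. By Dini's theorem they converge uniformly.

Thus $B_n^{-1}\delta(u(\tau_n(s)),u(\tau_n(t)))\to d^\chi(s,t)$ uniformly. Since $d^\chi$ is continuous, the time changes can be removed. Lemmas 6 and 2(iii) complete the proof. ∎

## 6. Completion of the proof of Theorem A

Both (b) and (c) imply (d). It remains to prove (a)⇒(c) and (d)⇒(a). We use two results on Galton–Watson trees conditioned to have $n$ vertices.

- **(W1)** For a critical offspring law with finite positive variance, $\mathbb P(\operatorname{width}\ge x)\le Ce^{-cx^2/n}$ [3, Theorem 1.1].
- **(W2)** Suppose the offspring law is critical with infinite variance, or subcritical with no exponential moment. Then $\operatorname{width}/\sqrt n\to\infty$ in probability [2, Theorems 1.2 and 1.3].

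By (7), both results transfer to $\max_{T_n}W$.

### Proof that (a) implies (c)

Every vertex of $M_n$ other than $\varnothing^-$ equals $v^+$ for some $v$, and $d(v^+,\varnothing^+)\le G(v)$. Hence $\operatorname{diam}M_n\le2\max G+1$. Since $G\le n$, it suffices to bound $\mathbb P(\max G>x)$ for $\sqrt n\le x\le n$. We prove two bounds and interpolate between them.

*First bound.* Suppose that $\mathcal G_n$ holds and $W(v)\le x/8$. Then $G(v)$ is a sum of at most $x/8$ variables $D_z\wedge y_n$, whose total $\mathbb P_s$-mean is at most $x/4$. By (12), this sum exceeds $x$ with probability at most $\exp(-x/(2y_n))$, which decays faster than every power of $n$. Using (10), (W1) and Lemma 3, we get
$$\mathbb P(\max G>x)\le Ce^{-cx^2/n}+Cn^{-c}. \tag{17}$$

*Second bound.* Under $\mathbb P_s$, prune the side trees contributing to $G(v)$, as in Lemma 3. If $G(v)>x$, the pruned forest contains more than $x$ P-labelled vertices. In exploration order, these are internal independently with probability $1-\mu_0$. So, outside an event of probability $e^{-cx}$, the event $G(v)>x$ forces at least $j=\lceil(1-\mu_0)x/2\rceil$ of them to be internal.

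Each of these has a discarded second child. Given the pruned forest, the subtrees at these children are independent copies of $T$. Consequently
$$\mathbb P_s(G(v)>x,\ \lambda(T)=n)\le e^{-cx}+\mathbb P(H_j\le n).$$
The variable $Y_1\ge-1$ is centred with finite variance, so $\mathbb Ee^{-tY_1}\le e^{Ct^2}$ for $0\le t\le1$. Doob's inequality gives $\mathbb P(H_j\le n)\le e^{-cj^2/n}$ for $j\le n$. By (10) and (8),
$$\mathbb P(\max G>x)\le Cn^{5/2}e^{-cx^2/n}. \tag{18}$$

Choose $A$ so large that (18) gives a bound $Ce^{-c'x^2/n}$ whenever $x^2\ge An\log n$. For smaller $x$ we have $n^{-c}\le e^{-cx^2/(An)}$, so (17) gives a bound of the same form. ∎

### Proof that (d) implies (a)

Suppose $\mu$ is reduced and (a) fails. Choose $v\in T_n$ maximising $J$, and write $J=J(v)$. By (W2), $J/\sqrt n\to\infty$ in probability.

Given $T_n$, permute the children of every vertex uniformly and independently, and then toss the coin for the labels. This preserves the law of the labelled tree. Along the ancestral line of the image of $v$, the positions $l_w$ are now independent and uniform given the outdegrees.

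Let $h_1$ be the ladder distance for this vertex with every $D_z$ replaced by 1. Then $h_1\le J$ and $h_1\le\operatorname{diam}M_n$.

Given also the coin, let $N$ be the number of S-steps on the line, and put $J^S=\sum_v^S(l_w+r_w)$. There are two lower bounds on the conditional mean of $h_1$.

- A step whose parent has outdegree $k$ satisfies $\mathbb E\min(l,r)\ge(k-2)/4$. Hence $\mathbb Eh_1\ge(J^S-N)/4$.
- As in the proof of (2), each disjoint pair of consecutive S-steps costs at least 1 with probability at least $1/4$. Hence $\mathbb Eh_1\ge(N-1)/8$.

Together these give $12\,\mathbb Eh_1\ge J^S-1$. The average of $J^S$ over the coin is $J/2$. So $\mathbb E[h_1\mid T_n]\ge J/25$ when $J\ge50$. Since $h_1\le J$, it follows that
$$\mathbb P(h_1\ge J/50\mid T_n)\ge1/50 .$$
Therefore $\liminf_n\mathbb P(\operatorname{diam}M_n>A\sqrt n)\ge1/50$ for every $A$, and (d) fails. ∎

## 7. Proof of Theorem C

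Put $\theta=(1-a)/\mu_0=-\mathbb EY_1$. By Wald's identity, $\mathbb E\lambda(T)=1/\theta$.

We use two classical results for regularly varying probability mass functions. First, the mass function of a geometric sum of i.i.d. such variables is asymptotic to the mean number of summands times the mass function of one summand [4]. This gives $\mathbb P(Y_1=k)\sim\mu(k)/\mu_0$. Second, the local large deviation theorem [7] gives $\mathbb P(Z_n=-1)\sim n\,\mathbb P(Y_1=\lfloor\theta n\rfloor)$. With (6), we obtain
$$p_n\sim\frac{\mu(\lfloor\theta n\rfloor)}{\mu_0},\qquad\mathbb P(\lambda(T)>x)\sim\frac{\mathbb P(\xi>\theta x)}{1-a}. \tag{19}$$

### The structure of the tree

We need a form of the condensation phenomenon of [10, 13]. Let $T^1,T^2,\dots$ be independent copies of $T$, and realise $H_k$ as $\sum_{i\le k}\lambda(T^i)$. Let $\mathcal R_N$ be the event that $H_k=N$ for some $k$. Since $p_n>0$ for all large $n$, the renewal theorem gives $\mathbb P(\mathcal R_N)\to\theta>0$.

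A *context* $\mathcal C$ is a finite tree with one marked leaf. Its weight $\pi(\mathcal C)$ is the product of $\mu(k_u)$ over its unmarked vertices. Summing over shapes shows that the contexts with mark at height $\ell$ have total weight $a^\ell$.

Fix a context with $j$ unmarked leaves, and let $\varepsilon_n\to0$ slowly. Consider the event that $T_n$ is obtained by giving the marked leaf $k$ child subtrees, for some $k$ with $|k-\theta n|\le\varepsilon_nn$. Regular variation, the law of large numbers, the renewal theorem and (19) show that its probability is
$$\frac{\pi(\mathcal C)}{p_n}\sum_{|k-\theta n|\le\varepsilon_nn}\mu(k)\,\mathbb P(H_k=n-j)\ \longrightarrow\ \pi(\mathcal C)\,\mu_0\theta=(1-a)\pi(\mathcal C).$$
For two distinct contexts these events are disjoint when $n$ is large. The limits sum to one. Moreover, $\mu(k)$ is asymptotically constant over the range of summation.

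This gives the following description, up to an error $o(1)$ in total variation.

- The context of $v^*$ has law $(1-a)\pi$. In particular, it has size $O_P(1)$, and the height of $v^*$ is even with limiting probability $1/(1+a)$.
- Given the context, the subtrees of $v^*$ are $T^1,T^2,\dots$, conditioned on $\mathcal R_{n-j}$ and stopped when they have $n-j$ leaves in total.

The probability of $\mathcal R_{n-j}$ is bounded below, so laws of large numbers survive this conditioning. In particular, there are $\theta n+o_P(n)$ subtrees, and the largest has $o_P(n)$ leaves. This also justifies identifying the marked vertex with $v^*$.

### The series case

Suppose $v^*$ has label S. Its network is a chain of $\theta n+o_P(n)$ networks, each of diameter $o_P(n)$. The first $i$ of them have total pole distance $mi+o_P(n)$. Their numbers of vertices also satisfy a uniform law of large numbers.

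The rest of the map has $O_P(1)$ edges and joins the two ends of the chain. So $n^{-1}M_n$ converges to the circle of circumference $m\theta$ with its uniform measure. This proves (i).

If $v^*$ has label P, the same description gives $\operatorname{diam}M_n=o_P(n)$. Both conclusions hold for either fixed root label.

### The parallel case

Suppose $v^*$ has label P. Whp one of its children is a leaf, so its poles are adjacent. Let $M^i$ be the map built from $T^i$ with root label S, including a root edge. Up to Gromov–Hausdorff distance $O_P(1)$, the map $M_n$ is obtained by gluing the maps $M^i$ at one pole.

Apply the two conclusions above to $M^i$, conditioned on $\lambda(T^i)=N$, as $N\to\infty$. With limiting probability $1/(1+a)$, the vertex of maximal outdegree in $T^i$ has even height. In that case $N^{-1}M^i$ is close to a circle of circumference $m\theta$. Otherwise it is close to a point. By the symmetry of the circle, the position of the pole does not matter.

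By (19),
$$\theta n\,\mathbb P\big(\theta\lambda(T)>xb_n\big)\to x^{-\beta}/\mu_0 .$$
Consider $\lfloor\theta n\rfloor$ independent trees, and keep those whose vertex of maximal outdegree has even height. The points $\theta\lambda(T^i)/b_n$ of the retained trees then converge to the Poisson process in (ii). The maps with $\lambda(T^i)\le\delta b_n$ have diameter at most $\delta b_n$. Letting $\delta\to0$, we conclude that the glued space built from independent trees, rescaled by $b_n^{-1}$, converges to the stated bouquet.

It remains to account for the conditioning on $\mathcal R_{n-j}$. Given the first $\lfloor(1-\varepsilon)\theta n\rfloor$ trees, the probability of $\mathcal R_{n-j}$ tends to $\theta$ in probability, by the law of large numbers and the renewal theorem. So the conditioning changes their joint law by $o(1)$ in total variation.

Whp at most $2\varepsilon\theta n$ further trees are used. The probability that one of them has more than $\delta b_n$ leaves is at most $C\varepsilon\delta^{-\beta}+o(1)$. Letting $\varepsilon\to0$ and then $\delta\to0$ proves Gromov–Hausdorff convergence.

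Finally, whp $M_n$ has at least $cn$ vertices. The subtrees with more than $\delta b_n$ leaves contribute only $O_P(b_n)=o_P(n)$ of them. All other vertices lie within distance $\delta b_n+O_P(1)$ of the common pole. The uniform measure therefore converges to the point mass at the centre of the bouquet. This proves (ii). ∎
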